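# Smoothed Complexity of Local Search for Clustering in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two local search algorithms for splitting $n$ points of $\mathbb R^d$ into two clusters take $\mathrm{poly}(n,d,1/\sigma)$ steps in expectation when the points are perturbed by Gaussian noise of standard deviation $\sigma$. They are FLIP for squared Euclidean Max-Cut and Hartigan's method for $2$-means. The previous bounds for both were exponential in $d$. We also show that for every fixed $k\ge6$, Hartigan's method for $k$-means can take $n^{\Omega(\log n/\log\log n)}$ steps with $1/\sigma$ polynomial in $n$. Thus the conjecture of Telgarsky and Vattani that the method has polynomial smoothed complexity holds for two clusters and fails for six. Both results come from studying the linear combinations of moves in which all stationary points cancel.

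## 1 Introduction

Clustering is usually done by local search. The best known example is Lloyd's method for $k$-means. It needs exponentially many iterations in the worst case [17], but only polynomially many in the smoothed model of Spielman and Teng [15], where the input is slightly perturbed at random [2].

This paper concerns algorithms that relocate one point at a time. *Hartigan's method* [9] moves a point to another cluster whenever this lowers the $k$-means cost. Its local optima form a subset of Lloyd's [16], and it succeeds in high-dimensional regimes where Lloyd's method fails [10]. *FLIP for squared Euclidean Max-Cut* moves a point whenever this raises the sum of squared distances between two clusters.

Both local search problems are PLS-complete already for two clusters, and both have starts from which every execution is exponentially long [12]. Telgarsky and Vattani conjectured that Hartigan's method nevertheless has polynomial smoothed complexity [16] (see also [13]).

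We use the model of [7, 13]. An adversary fixes $\mu_1,\dots,\mu_n\in[0,1]^d$. The input is $x_u=\mu_u+\sigma g_u$, where $0<\sigma\le1$ and the $g_u$ are independent standard Gaussian vectors. Let $T$ be the length of the longest sequence of improving moves, over all initial clusterings and pivoting rules.

### 1.1 Related work: Smoothed analysis of single-point moves

Etscheid and Röglin [7] proved $\mathbb E[T]\le 2^{O(d)}\mathrm{poly}(n,1/\sigma)$ for squared Euclidean Max-Cut. Manthey and van Rhijn [13] proved $\mathbb E[T]\le k^{12kd}\mathrm{poly}(n,k,d,1/\sigma)$ for Hartigan's method. Even for two clusters, these bounds are polynomial only when $d=O(\log n)$.

More is known for Max-Cut with *independent* edge weights. FLIP is quasipolynomial on all graphs [8] and polynomial on complete graphs [1, 4]. Chen, Guo, Vlatakis-Gkaragkounis and Yannakakis [5] proved quasipolynomial bounds for 2-FLIP and SWAP on complete graphs. Michel and Scott [14] gave a superpolynomial lower bound for 3-FLIP. These results do not apply to points, where $\binom n2$ distances are functions of $nd$ random numbers.

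### 1.2 Our Contributions

We first remove the exponential dependence on the dimension for two clusters.

**Theorem 1.1.** *FLIP for squared Euclidean Max-Cut satisfies $\mathbb E[T]\le(nd/\sigma)^{O(1)}$.*

**Theorem 1.2.** *Hartigan's method with $k=2$ satisfies $\mathbb E[T]\le(nd/\sigma)^{O(1)}$.*

The exponents are absolute constants, though large ones. Theorem 1.2 does not extend to every constant number of clusters.

**Theorem 1.3.** *Fix $k\ge6$. For infinitely many $n$ there are $d\le\sqrt n$, $\sigma\ge n^{-11}$ and means in $[0,1]^d$ such that, with probability $1-o(1)$, Hartigan's method with $k$ clusters has $T\ge n^{\Omega(\log n/\log\log n)}$.*

In Theorem 1.3 the start and the moves are chosen after the perturbation, as the definition of $T$ allows. We do not settle the cases $k=3,4,5$.

### 1.3 Our Approach

A long execution contains a window of moves with total gain at most a tiny $\epsilon$. The gains depend on where the *inactive* points are, meaning those that do not move in the window. There are too many possibilities for a union bound. The analyses in [7, 13] guess the cluster centers on a grid, at a cost of $\epsilon^{-\Theta(d)}$. This cost is recovered only once $\Theta(d)$ different points have moved, which may take $2^{\Theta(d)}$ steps.

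Our starting point is the idea behind the *dependent cycles* of [5]. One looks for linear combinations of moves in which the inactive points cancel exactly, and uses witness coordinates to show that many of them are linearly independent. We use this idea in both directions.

**Two clusters.** Here dependent combinations are plentiful. We build them from the arcs of [8], inside the critical windows of [1]. The $2$-means cost divides by cluster sizes. Dinkelbach's linearization of ratios [6] reduces this complication to one more unknown, which we also cancel.

It remains to replace the independence of the edge weights. We show that any $r\le d/4$ linearly independent integer forms in the inner products of the points are as unlikely to be small together as $r$ independent variables. This handles windows with $O(d)$ active points, and guessing handles the others.

**Six clusters.** Here dependent combinations can be made scarce. A point shuttling between two of the clusters feels the inactive points through two separate parameters, and an arc no longer cancels them. We let such points move in an overlapping chain. Cancelling their parameters then takes an alternating sum along the whole chain, like the sum along an even cycle in [5].

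A long chain therefore carries only one constraint, which we meet by choosing among exponentially many routes. We use these chains to drive a counter with $\Theta(\log n/\log\log n)$ digits, each taking $n^{\Omega(1)}$ values. The idea of tuning gains by random subset sums of inactive points is from [14].

### 1.4 Organization of the paper

Section 2 defines the objectives and arcs. Section 3 states the main lemma and derives Theorems 1.1 and 1.2. Sections 4 and 5 prove the main lemma. Section 6 proves Theorem 1.3.

## 2 Preliminaries

Assume $n\ge2$ and write $\Lambda=nd/\sigma$.

### 2.1 The objectives

The $k$-means cost of a partition into nonempty clusters $C_i$ is $\sum_u\|x_u\|^2-F$, where
$$F=\sum_i\frac{\big\|\sum_{x\in C_i}x\big\|^2}{|C_i|}.$$
A move of Hartigan's method is improving if it raises $F$. No improving move empties a cluster.

A partition into two clusters is a *configuration* $\gamma\in\{\pm1\}^n$. Put
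$$\nu=\sum_u\gamma(u),\qquad S=\sum_u\gamma(u)x_u,\qquad R=\sum_u\gamma(u)\|x_u\|^2,\qquad \bar x=\frac1n\sum_ux_u .$$
Up to a term independent of $\gamma$, the two algorithms maximize
$$f=\tfrac12\big(\|S\|^2-\nu R\big)\ \ \text{(Max-Cut)},\qquad f=\frac{n\|S-\nu\bar x\|^2}{n^2-\nu^2}\ \ \text{(2-means)}.\tag{1}$$

Let $\mathcal B$ be the event that $\|x_u\|\le2\sqrt d+2\sqrt n$ for all $u$. Gaussian concentration gives $\Pr[\neg\mathcal B]\le ne^{-2n}\le2^{-n}$. On $\mathcal B$ we have $|f|\le\Lambda^{O(1)}$.

### 2.2 Move sequences

A *move sequence* $W=(u_1,\dots,u_\ell)$ and a start $\gamma_0$ induce configurations $\gamma_0,\dots,\gamma_\ell$, where step $t$ flips $u_t$. The sequence is *valid* if these configurations are distinct, a property that does not depend on $\gamma_0$. Improving sequences are valid.

A *window* is a nonempty contiguous subsequence. A point is *active* in it if it moves there. The pair $(\gamma_0,W)$ is *$\epsilon$-flat* if it is improving and $f(\gamma_\ell)-f(\gamma_0)\le\epsilon$.

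For weights $w$ on pairs of points, let $\mathrm{cut}_w(\gamma)$ be the total weight of the pairs separated by $\gamma$. For Max-Cut we use $w_{uv}=\|x_u-x_v\|^2$. For $2$-means we use
$$w_{uv}=-\langle x_u-\bar x,\,x_v-\bar x\rangle-\lambda/n,\qquad \lambda=f(\gamma_0).$$

**Lemma 2.1.** *If $(\gamma_0,W)$ is $\epsilon$-flat, then all the values $\mathrm{cut}_w(\gamma_t)$ lie in an interval of length $n\epsilon/2$.*

*Proof.* For Max-Cut, $\mathrm{cut}_w$ and $f$ differ by a constant. For $2$-means, let $C$ be the positive side of $\gamma$. The centered points sum to zero, so
$$\mathrm{cut}_w(\gamma)=\Big\|\sum_{u\in C}(x_u-\bar x)\Big\|^2-\lambda\frac{|C|(n-|C|)}n=\frac{|C|(n-|C|)}n\,\big(f(\gamma)-\lambda\big).$$
Along the sequence this lies in $[0,n\epsilon/4]$. ∎

### 2.3 Arcs

An *arc* of $u$ is a pair $s<t$ of consecutive moves of $u$. Together these two moves change $\mathrm{cut}_w$ by $\langle a,w\rangle$. The *vector* $a$ of the arc is indexed by unordered pairs, vanishes on pairs not containing $u$, and has
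$$a_{uv}=\gamma_{s-1}(u)\gamma_{s-1}(v)+\gamma_{t-1}(u)\gamma_{t-1}(v).$$
This entry is $\pm2$ if $v$ moves an odd number of times between $s$ and $t$, and is $0$ otherwise. So $a$ depends only on $W$ and the initial sides of the active points.

In a valid sequence $a\ne0$, since otherwise $\gamma_{s-1}=\gamma_t$. In an $\epsilon$-flat sequence, Lemma 2.1 gives $|\langle a,w\rangle|\le n\epsilon$.

## 3 Main Lemma and the Proof of Theorem 1.1 and Theorem 1.2

Let $m^*=17d$. Let $B=8$ if $d\ge4$, and $B=2^{m^*}$ if $d\le3$. In either case $B$ is bounded by an absolute constant.

**Lemma 3.1 (Main Lemma).** *For either objective and $0<\epsilon\le1$, the probability that $\mathcal B$ holds and some $\epsilon$-flat sequence of length $Bn$ exists is at most $\Lambda^{O(1)}\epsilon$.*

*Proof of Theorems 1.1 and 1.2.* Suppose $\mathcal B$ holds and $T\ge t\ge Bn$. Cut an improving sequence of length $t$ into blocks of length $Bn$. Since $|f|\le\Lambda^{O(1)}$, some block gains at most $\Lambda^{O(1)}/t$. By Lemma 3.1, $\Pr[T\ge t,\ \mathcal B]\le\Lambda^{O(1)}/t$. Since $T<2^n$ always,
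$$\mathbb E[T]\le 2^n\Pr[\neg\mathcal B]+Bn+\sum_{t\le2^n}\Lambda^{O(1)}/t\le\Lambda^{O(1)}.\qquad∎$$

## 4 Windows in a Valid Sequence

The rank estimate below follows the argument of [1]. We include it for completeness.

**Lemma 4.1.** *Every valid sequence of length $Bn$ has a window with $m$ active points and length at most $Bm$ that is of one of two kinds:*

1. ***wide:*** *$m=m^*$;*
2. ***narrow:*** *$d\ge4$, $m<m^*$, and the arc vectors have rank at least $\max(2,m/4)$ for every start.*

*Proof.* Take a shortest window $W$ whose length is at least $B$ times its number $m$ of active points. One exists because the whole sequence qualifies. By minimality, $W$ has length exactly $Bm$, and every shorter window of length $\ell$ has more than $\ell/B$ active points.

If $m\ge m^*$, the shortest prefix of $W$ with $m^*$ active points is wide. So assume $m<m^*$. Validity gives $Bm<2^m$, which forces $d\ge4$, $B=8$ and $m\ge6$. Suppose $m_1$ points move exactly once in $W$ and $m_2=m-m_1$ points move more often.

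First, the rank is at least $m_2/2$. For each repeating point $u$, choose an arc and a *witness* pair $\{u,z_u\}$ on which its vector is nonzero. Repeatedly select a remaining repeating point $u$ and discard both $u$ and $z_u$. The witness of $u$ vanishes on the arcs of all points selected later. So the selected vectors are triangular, and there are at least $m_2/2$ of them.

Second, the rank is at least $7m_1/8$. Assume $m_1\ge1$. The $m_1$ single moves cut $W$ into runs of total length $8m-m_1$. By minimality, the numbers of active points of these runs add up to at least $m-m_1/8$. A point active in $j$ runs has $j-1$ arcs that contain a single move. Hence at least $m-m_1/8-m_2=7m_1/8$ arcs do so.

If an arc of $u$ contains the single move of $z$, it is the only arc whose vector is nonzero on $\{u,z\}$. So these arcs are linearly independent.

The rank is therefore at least $m/4$, and at least $2$ because $m\ge6$. ∎

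## 5 Narrow and Wide Windows

Fix a valid window $W$ and the initial sides of its active points. Let $\mathcal F$ be the event that some start $\gamma_0$ with these sides makes $(\gamma_0,W)$ $\epsilon$-flat.

### 5.1 Narrow windows

The next lemma replaces the independence of edge weights. Its proof uses the classical characteristic-function method for small-ball probabilities.

**Lemma 5.1.** *Let $Z_1,\dots,Z_r$ be linearly independent symmetric integer $n\times n$ matrices, with $r\le d/4$. Put $Y_j=\sum_{u,v}(Z_j)_{uv}\langle x_u,x_v\rangle$. Then for all $\delta>0$,*
$$\Pr\big[\,|Y_j|\le\delta\text{ for all }j\,\big]\le(2\delta/\sigma^2)^r.$$

*Proof.* Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^r$. The probability is at most
$$e^{r/2}\,\mathbb E_x\, e^{-\|Y\|^2/2\delta^2}=e^{r/2}\,\mathbb E_\xi\,\mathbb E_x\, e^{i\langle\xi,Y\rangle/\delta}.$$
Fix $\xi$, and let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $Z=\delta^{-1}\sum_j\xi_jZ_j$. Diagonalizing $Z$ gives
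$$\langle\xi,Y\rangle/\delta=\sum_{c=1}^d\sum_{a=1}^n\kappa_aX_{a,c}^2,$$
where the $X_{a,c}$ are independent Gaussians of variance $\sigma^2$. Whatever the mean of such a Gaussian $X$, we have $|\mathbb E e^{i\kappa X^2}|\le(1+4\sigma^4\kappa^2)^{-1/4}$. Therefore
$$\big|\mathbb E_x e^{i\langle\xi,Y\rangle/\delta}\big|\le\prod_a(1+4\sigma^4\kappa_a^2)^{-d/4}\le\big(1+4\sigma^4\|Z\|_F^2\big)^{-r}.$$

Choose $r$ matrix positions on which $Z_1,\dots,Z_r$ remain linearly independent. Let $y\in\mathbb R^r$ list the entries of $\delta Z$ there. Then $y$ is the image of $\xi$ under a nonsingular integer matrix, so its density is at most $(2\pi)^{-r/2}$. Also $\|Z\|_F^2\ge y_j^2/\delta^2$ for each $j$. The probability is thus at most
$$\Big(\frac e{2\pi}\Big)^{r/2}\int_{\mathbb R^r}\prod_j\frac{dy_j}{1+4\sigma^4y_j^2/\delta^2}=\Big(\sqrt{\frac e{2\pi}}\cdot\frac{\pi\delta}{2\sigma^2}\Big)^r\le\Big(\frac{2\delta}{\sigma^2}\Big)^r.\qquad∎$$

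**Lemma 5.2.** *If $W$ is narrow, then $\Pr[\mathcal F]\le(16n^3\epsilon/\sigma^2)^r$ for some integer $r\ge m/136$.*

*Proof.* Let $a^0,\dots,a^q$ be a basis consisting of arc vectors. By Lemma 4.1, $q\ge m/8$. Let $s_j$ be the sum of the entries of $a^j$, so $|s_j|\le2n$.

If every $s_j$ is zero, put $b^j=a^j$. Otherwise reorder so that $s_0\ne0$, and put $b^j=s_0a^j-s_ja^0$. In both cases $b^1,\dots,b^q$ are linearly independent integer vectors whose entries sum to zero. On $\mathcal F$ they satisfy $|\langle b^j,w\rangle|\le4n^2\epsilon$.

View one of these vectors $b$ as a symmetric matrix with zero diagonal and row sums $\rho_u$, so that $\sum_u\rho_u=0$. For Max-Cut,
$$\langle b,w\rangle=\sum_{u,v}\big(\rho_u\mathbf 1_{u=v}-b_{uv}\big)\langle x_u,x_v\rangle .$$
For $2$-means the unknown $\lambda$ cancels, and
$$-2n\,\langle b,w\rangle=\sum_{u,v}\big(nb_{uv}-\rho_u-\rho_v\big)\langle x_u,x_v\rangle .$$
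In both cases the coefficient matrix is an injective linear function of $b$. In the second case, its diagonal determines $\rho$ and hence $b$. Neither matrix depends on the sides of the inactive points.

Apply Lemma 5.1 with $\delta=8n^3\epsilon$ and $r=\min(q,\lfloor d/4\rfloor)$. Since $d\ge4$ and $m<17d$, we have $r\ge m/136$. ∎

### 5.2 Wide windows

Here we guess aggregate quantities, as in [7, 13].

**Lemma 5.3.** *If $W$ is wide, then $\Pr[\mathcal F\cap\mathcal B]\le(\Lambda^{O(1)}\epsilon)^d$.*

*Proof.* Guess the initial value of $\nu$ exactly. Guess $\bar x$ and the initial values of $S$ and $R$ to within $\epsilon$ in each coordinate. On $\mathcal B$, a set of $(\Lambda^{O(1)}/\epsilon)^{2d+1}$ guesses suffices.

Given a guess, update $\nu,S,R$ along $W$ using the true active points, and let $\hat f_t$ be the resulting value of (1). Then $\hat f_0$ is deterministic, and $\hat f_t$ depends only on the points that have moved by time $t$. If $\mathcal F\cap\mathcal B$ holds, then for a correct guess
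$$|\hat f_t-\hat f_0|\le\delta:=\Lambda^{O(1)}\epsilon\quad\text{for all }t.\tag{2}$$

Fix a guess, and order the active points by their first moves. Call $u$ *tested* if some $\hat f_t$ depends only on $x_u$ and earlier points, and is a quadratic in $x_u$ with leading part $c\|x_u\|^2$, where $|c|\ge1/n$. Given the earlier points, (2) then confines one coordinate of $x_u$, for any values of the others, to a set of measure $O(\sqrt{n\delta})$. This has probability $O(\sqrt{n\delta}/\sigma)$.

Let $t$ be the time of the first move of $u$. For $2$-means, $\hat f_t$ has $c=4n/(n^2-\nu_t^2)\ge4/n$, so every point is tested.

For Max-Cut, $c=2+\gamma_0(u)\nu_t$ is an integer. Suppose it is zero, so that $\nu_t=\pm2$, and suppose $t$ is not the last step. By validity, step $t+1$ moves a point $v\ne u$.

- If $v$ has moved before, then $\hat f_{t+1}$ tests $u$, because $\nu$ has changed by $2$.
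- If $v$ is new, then its own coefficient in $\hat f_{t+1}$ is $\gamma_0(v)\nu_t=\pm2$, so $v$ is tested.

For both objectives, at least $(17d-1)/2$ points are therefore tested. Reveal the points in order and sum over the guesses. This bounds the probability by
$$\Lambda^{O(d)}\epsilon^{(17d-1)/4-(2d+1)}\le\Lambda^{O(d)}\epsilon^d.\qquad∎$$

*Proof of Lemma 3.1.* An $\epsilon$-flat sequence of length $Bn$ contains an $\epsilon$-flat window that is narrow or wide. For each $m$ there are $n^{O(m)}$ choices of such a window together with the sides of its active points.

By Lemmas 5.2 and 5.3, each choice has probability at most $(\Lambda^{O(1)}\epsilon)^r$ for some $r\ge\max(1,m/136)$. Hence, for a suitable constant $C$, the choices with a given $m$ contribute at most $\Lambda^C\epsilon$ whenever $\Lambda^C\epsilon\le1$. Sum over $m\le n$. If $\Lambda^C\epsilon>1$, there is nothing to prove. ∎

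## 6 Six Clusters

We need a multidimensional subset-sum lemma in the spirit of [3, 11]. Appendix A proves it.

**Lemma 6.1.** *Let $\zeta_1,\dots,\zeta_M$ be independent standard Gaussian vectors in $\mathbb R^D$. Let $\|z\|\le\sqrt M$, $0<\eta<1$ and $M\ge20D\ln(2M/\eta)$. With probability $1-O(\sqrt{D/M})$, there are signs $s_l$ with $\|\sum_ls_l\zeta_l-z\|\le\eta$.*

### 6.1 The instance

Let $Q$ be a large integer, and put
$$K=\lceil\ln^4Q\rceil,\qquad L=\lfloor\ln Q/\ln K\rfloor,\qquad M_j=QK^j .$$
There are three kinds of points.

- **Memory points.** For each *level* $1\le j\le L$ and *type* $t\in\{1,2\}$, there are $M_j$ pairs of points and $Q$ *markers* $z_{j,a,t}$, one for each $0\le a<Q$. The levels below $j$ contain at most $6M_j/K$ points. The total number $P$ of memory points satisfies $LQ\le P\le6Q^2$.
- **Helpers.** For each $(j,a)$ there is a *track* with $4P$ *junctions*. Consecutive junctions are joined by a *segment* $h_0,y_1^\pm,h_1,\dots,y_M^\pm,h_M$, where $M=P^8$. Here $h_0,h_M$ are the junctions and each $y_l^\pm$ is a pair.
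- **Ballast.** Call the memory points and helpers *movable*. Their number $N$ satisfies $P^8\le N\le13P^{10}$. Each of five clusters $C_0,\dots,C_4$ is assigned $b=N^2$ pairs of ballast points.

Set
$$d=N+1,\quad \tau=N^{-10},\quad \sigma=\tau^2,\quad \epsilon=\sigma Q^{-L-1},\quad \eta=\epsilon/N^2 .$$
Since $\ln(1/\eta)=O(\ln^2Q)$, the condition $M\ge20D\ln(2M/\eta)$ will hold in each use of Lemma 6.1.

We choose the means at random and fix them at the end. Each movable point $x$ has its own coordinate vector $e_x$, which is its mean if $x$ is unpaired. A movable pair $y^\pm$ has means $e_{y^\pm}\pm\tau\xi$. Here $\xi$ is a fresh standard Gaussian vector in the following subspace:

- for a memory pair, the span of the $e_x$ with $x$ in a lower level;
- for the pair $y_l^\pm$ of a segment, the line spanned by $e_{h_{l-1}}$.

A ballast pair has means $\pm3\xi$, where $\xi$ is a fresh standard Gaussian vector in $\mathbb R^d$.

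For any pair, $\bar y=(y^++y^-)/2$ and $\hat y=(y^+-y^-)/2$ are independent, and $\bar y$ does not involve $\xi$. Selecting one point of the pair amounts to selecting a sign in $\bar y\pm\hat y$.

Write $G_{xy}=2\langle x,y\rangle$. For a set $U$, let $G(x,U)=\sum_{y\in U}G_{xy}$, and let $G(U)$ be the sum of $G_{xy}$ over the unordered pairs in $U$.

With probability $1-o(1)$, all coordinates of all the vectors $\xi$ and $g$ are at most $\ln N$ in absolute value. Whenever we condition on points or on half-sums $\bar y$, we consider only values consistent with this event. The following estimates then follow by expanding inner products. For (E2) and (E3), note that a movable point carries only $\sigma$-noise in the coordinates of higher levels and of other segment pairs.

- **(E1)** Distinct movable points satisfy $|G_{xy}|=O(\tau\ln N)$. The Gram matrix of the movable points has its eigenvalues in $[1/2,2]$.
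- **(E2)** Let $x$ range over the levels below $j$. The markers of level $j$, and the half-sums of its pairs, have inner product $O(\sigma\ln N)$ with each $x$. Given the lower levels, for each pair of level $j$ the vector $\tau^{-1}(\langle\hat y,x\rangle)_x$ is Gaussian. Its mean and covariance are entrywise within $O(\tau\ln N)$ of $0$ and $I$.
- **(E3)** In a segment, $\langle\bar y_l,h_{l-1}-h_l\rangle=O(\sigma\ln N)$. Given the unpaired helpers, $\tau^{-1}\langle\hat y_l,h_{l-1}-h_l\rangle$ is Gaussian. Its mean and variance are within $O(\tau\ln N)$ of $0$ and $1$.

By Pinsker's inequality, up to $N$ independent Gaussians as in (E2) or (E3) are jointly within total variation distance $N^{-8}$ of standard ones. So Lemma 6.1 applies to them with additional failure probability $N^{-8}$.

### 6.2 The inactive points supply free parameters

Each $C_i$ receives one point from each of its ballast pairs. The other $5b$ ballast points fill the remaining $k-5$ clusters. No ballast point ever moves.

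*At rest*, the memory points of type $t$ are in $C_t$ and the helpers are in $C_4$. Let $n_i\in[b,2b]$ be the size of $C_i$ at rest. A *state* is described by sets $A_0,\dots,A_4$ of movable points:

- for $i\in\{0,3\}$, $A_i$ is the set added to $C_i$, and we put $\omega_i=1$;
- for $i\in\{1,2,4\}$, $A_i$ is the set missing from $C_i$, and we put $\omega_i=-1$.

Given numbers $\beta_i(x)$, write $\beta_i(A)=\sum_{x\in A}\beta_i(x)$ and define
$$\Psi=\sum_{i=0}^4\frac{\beta_i(A_i)+G(A_i)}{n_i+\omega_i|A_i|}.$$

**Lemma 6.2.** *Let the numbers $\beta_i(x)\in[-1,1]$ be functions of the movable points. With probability $1-o(1)$, the ballast can be selected so that $F=\mathrm{const}+\Psi+O(\eta)$ in every state.*

*Proof.* We first find vectors $S_i$ such that $\|S_i\|^2=n_i$ and
$$\|x\|^2+\omega_i\big(2\langle x,S_i\rangle-1\big)=\beta_i(x)\quad\text{for all movable }x.$$
These equations prescribe inner products of absolute value at most $2$. By (E1) they have a solution of squared norm at most $8N\le n_i$. Adding a vector orthogonal to all movable points adjusts the norm.

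Suppose the points of $C_i$ sum to $S_i$ at rest. In any state, the squared norm of their sum is then
$$n_i+\omega_i|A_i|+\beta_i(A_i)+G(A_i).$$
This gives $F=\mathrm{const}+\Psi$ exactly.

Now condition on the movable points and the ballast half-sums. The ballast half-differences of $C_i$ are independent with law $N(0,(9+\sigma^2/2)I)$. Their signed sum must hit a fixed target of norm at most $\sqrt{2b}+2\sqrt N+o(1)\le3\sqrt b$. By Lemma 6.1, it can do so within $4\eta$ with probability $1-O(N^{-1/2})$. The cluster sums have norm $O(\sqrt b)$ and the sizes are at least $b$, so this error changes $F$ by $O(\eta)$. ∎

It remains to choose the parameters and to find a long sequence on which each move raises $\Psi$ by much more than $\eta$. Parameters not mentioned below are zero. Let $\Psi_{\rm mem}$ be the sum of the terms $i=0,1,2$, and $\Psi_{\rm help}$ the sum of the terms $i=3,4$.

### 6.3 The counter

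Give digit $a$ of level $j$ the value $E_{j,a}=aQ^j\epsilon$. Choosing one digit per level gives a total value below $\sigma$.

Call $a$ *usable* in level $j$ if there are sets $U_{j,a}^1,U_{j,a}^2$ with two properties. First, $U^t_{j,a}$ consists of $z_{j,a,t}$ and one point from each type-$t$ pair of level $j$. Second, every lower-level point $x$, of type $t$ say, satisfies
$$|G(x,U^t_{j,a})|\le\eta,\qquad |G(x,U^{3-t}_{j,a})-E_{j,a}|\le\eta.\tag{3}$$

**Lemma 6.3.** *With probability $1-o(1)$, every level has at least $Q/2$ usable digits.*

*Proof.* Level $1$ has no conditions. For $j\ge2$, condition on the lower levels and on the markers and half-sums of level $j$. For each of the two sets, (3) asks that a signed sum of the $M_j$ vectors from (E2) be close to a target. This target has dimension at most $6M_j/K$, and by (E2) it has norm $o(1)$.

By Lemma 6.1, a given digit is unusable with probability $O(K^{-1/2})$. By Markov's inequality, the same bound holds for the probability that more than half the digits of level $j$ are unusable. Finally, $LK^{-1/2}=o(1)$. ∎

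Let $U_{j,a}=U^1_{j,a}\cup U^2_{j,a}$. Its size $u_j=2M_j+2$ does not depend on $a$. Level $j$ *shows* $a$ if the points of $U_{j,a}$ are in $C_0$ and its other points are in their rest clusters. For usable digits, set
$$\beta_t(z_{j,a,t})=-G(U^t_{j,a}),\qquad \beta_0(z_{j,a,1})=E_{j,a}\,(n_0+u_j+\dots+u_L)-G(U_{j,a}).$$
By (E1), these parameters are $O(P^2\tau\ln N)$.

The next lemma says that the higher digits have no effect on the gains of the lower levels, even when cluster sizes change.

**Lemma 6.4.** *Let $0\le j\le L$, and suppose each level $j'>j$ shows a usable digit $a_{j'}$. Then*
$$\Psi_{\rm mem}=\sum_{j'>j}E_{j',a_{j'}}+\Theta_j+O(\eta),$$
*where $\Theta_j$ depends only on which clusters hold the points of levels $1,\dots,j$. Moreover, $\Theta_0=0$ and $|\Theta_j|=O(P^3\tau\ln N/b)$.*

*Proof.* In each numerator, charge to level $j'>j$ its parameters, its internal pairs, and its pairs with lower levels. Write $E=E_{j',a_{j'}}$.

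For $C_0$, the parameters and internal pairs give $E(n_0+u_{j'}+\dots+u_L)$. By (3), each lower-level point of $A_0$ adds $E\pm2\eta$. The charge is therefore $E(n_0+|A_0|)\pm2P\eta$, and the denominator is $n_0+|A_0|$.

For $C_t$ with $t\in\{1,2\}$, the parameters and internal pairs cancel. All points of $A_t$ have type $t$, so (3) bounds the remaining charge by $P\eta$.

The errors add up to $O(LP\eta/b)=O(\eta)$. Let $\Theta_j$ be the contribution of the uncharged terms. They involve only levels $1,\dots,j$. The denominators also depend only on these levels, because each $u_{j'}$ is fixed. The bound on $\Theta_j$ follows from (E1) and the bound on the markers' parameters. ∎

### 6.4 Incrementing the counter

We run through all tuples of usable digits in lexicographic order, with level $L$ most significant. An *increment* $(j,a)$ advances level $j$ from $a$ to its next usable digit. It also resets each lower level from its largest usable digit to its smallest. The total value of levels $1,\dots,j$ rises from some $V$ to $V+\Delta$, where $\epsilon\le\Delta\le\sigma$.

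**Lemma 6.5.** *With probability $1-o(1)$, the helpers' parameters can be chosen in $[-1,1]$ so that every increment can be performed by single-point moves, each raising $\Psi$ by at least $\epsilon/(3N)-O(\eta)$. All helpers are in $C_4$ before and after the increment.*

*Proof.* Fix an increment $(j,a)$. It uses track $(j,a)$, whose helpers are used by no other type of increment.

**The schedule.** The points of levels $1,\dots,j$ that are in $C_0$ return to their rest clusters. Then the points of the new digits go to $C_0$. They travel one at a time, always through $C_3$. This takes $r\le4P$ *memory moves*. A memory point currently in $C_3$ is the *guest*.

The helpers move as follows. The first junction enters $C_3$. The $\ell$-th memory move is made while the $\ell$-th junction is the only helper in $C_3$. If $\ell<r$, we then traverse the next segment along a *route*
$$h_0,y_1,h_1,\dots,y_M,h_M,\qquad y_l\in\{y_l^+,y_l^-\}.$$
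For each *link* $h,h'$ of consecutive helpers on the route, first $h'$ enters $C_3$ and then $h$ returns to $C_4$. At the end, the $r$-th junction returns to $C_4$.

Let $I\le3N$ be the total number of moves, and number the states $q=0,\dots,I$. Put
$$\theta_q=V+q\Delta/I-\Theta_j(\text{state }q).$$
By Lemma 6.4, it suffices to arrange that $\Psi_{\rm help}=\theta_q+O(\eta)$ in state $q$, whatever the higher digits are.

For $q\in\{0,I\}$ this already holds. There $\Psi_{\rm help}=0$, and comparing Lemma 6.4 for $j$ and for $0$ gives $\theta_q=O(\eta)$. We also have $|\theta_q|=O(P^3\tau\ln N/b)$ for all $q$.

**States with one helper.** If there is a guest $x$, put $w=n_3+1$. If there is none, put $w=n_3$ and read $G_{xh}$ as $0$. When $h$ is the only helper in $C_3$, we require
$$p(h)+\frac{\beta_4(h)}{n_4-1}=\theta_q,\qquad\text{where } p(h)=\frac{\beta_3(h)+G_{xh}}{w+1}.\tag{4}$$

A junction has two such states. One has no guest and target $\theta$. The other has a guest $x$ and target $\theta'$. The two equations have a unique solution, with
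$$\frac{\beta_3(h)}{n_3+1}=G_{xh}+(n_3+2)(\theta-\theta').$$
So both values of $p(h)$ are $O(P^3\tau\ln N)$.

Every other helper on a route has one such state. For it we may choose $p(h)$ freely, and (4) then determines $\beta_4(h)$.

**States with two helpers.** Consider a link $h,h'$ whose three states have targets $\theta,\theta'',\theta'$, in order. Put $\kappa=\frac1{w+2}+\frac1{n_4-2}$. Using (4), the value of $\Psi_{\rm help}$ in the middle state is
$$\frac{w+1}{w+2}\big(p(h)+p(h')\big)+\frac{n_4-1}{n_4-2}\big(\theta+\theta'-p(h)-p(h')\big)+\kappa G_{hh'} .$$
This equals $\theta''$ exactly when
$$p(h)+p(h')=G_{hh'}+c,\qquad c=\kappa^{-1}\Big(\frac{n_4-1}{n_4-2}(\theta+\theta')-\theta''\Big).\tag{5}$$

Within a segment the memory points do not move, so the $\theta_q$ form an arithmetic progression with step $\Delta/I$. Hence the constants $c_1,\dots,c_{2M}$ of its links are $O(P^3\tau\ln N)$. Consecutive constants differ by $O(b\Delta/I)$, so their alternating sum is $O(b\sigma)=O(\tau)$.

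**The dependent combination.** Starting from $p(h_0)$, solve (5) for every link of the segment except the last. The alternating sum of all $2M$ equations cancels every free parameter. It shows that the last equation holds exactly when
$$2\sum_{l=1}^M\langle y_l,\,h_{l-1}-h_l\rangle=p(h_0)-p(h_M)-\sum_{l=1}^M(c_{2l-1}-c_{2l}).\tag{6}$$
An error $\delta$ in (6) causes an error $\kappa\delta$ in one state.

Condition on the memory points, the unpaired helpers and the half-sums of the segment pairs. This fixes the right side of (6), which is $O(P^3\tau\ln N)$. By (E3), equation (6) now asks that a signed sum of $M$ nearly standard Gaussians hit a target of size $O(P^3\ln N)\le\sqrt M$.

By Lemma 6.1 with $D=1$, some route satisfies (6) within $\eta$, except with probability $O(P^{-4})$. There are at most $4P^2$ segments in all, so with probability $1-o(1)$ every segment has such a route.

Finally, (5) gives $|p(h)|=O(MP^3\tau\ln N)$ along each route. So all the helpers' parameters are $O(bMP^3\tau\ln N)=o(1)$. ∎

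*Proof of Theorem 1.3.* With probability $1-o(1)$, the conclusions of Lemmas 6.2, 6.3 and 6.5 all hold. Every move in every increment then raises $F$ by at least $\epsilon/(3N)-O(\eta)$. This is positive because $\epsilon=N^2\eta$.

The counter passes through at least $(Q/2)^L$ values. Since $n=N+10b=Q^{\Theta(1)}$ and $L=\Theta(\log Q/\log\log Q)$, this number is $n^{\Omega(\log n/\log\log n)}$.

By averaging, we can fix the vectors $\xi$ so that all means lie in $[-3\ln N,3\ln N]^d$ and the success probability over the noise remains $1-o(1)$. Translating and scaling into $[0,1]^d$ does not change which moves are improving. It leaves a standard deviation of $N^{-20}/(6\ln N)\ge n^{-11}$. Also $d=N+1\le\sqrt n$. ∎

## 7 Conclusions

With two clusters, single-point local search for the $k$-means and squared Euclidean Max-Cut objectives has polynomial smoothed complexity in every dimension. With six clusters, Hartigan's method does not. Several questions remain.

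1. What happens for $k=3,4,5$?
2. For every fixed $k$, is the smoothed complexity of Hartigan's method quasipolynomial in $n$, $d$ and $1/\sigma$?
3. Does Theorem 1.3 persist under a standard initialization such as $k$-means++?
4. Does Theorem 1.1 hold for unsquared distances? Lemma 5.1 relies on the objective being quadratic.

## Appendix A Missing Proof from Section 6

*Proof of Lemma 6.1.* For $s\in\{\pm1\}^M$, the vector $Y_s=M^{-1/2}\sum_ls_l\zeta_l$ is standard Gaussian. Let $\mathcal K$ be the ball of radius $\eta/\sqrt M$ around $z/\sqrt M$. It lies in the ball of radius $2$ around the origin and contains a cube of side $2\eta/M$. Hence
$$\alpha:=\Pr[Y_s\in\mathcal K]\ge e^{-2}\big(\eta/(2M)\big)^D\ge e^{-2-M/20}.$$
Let $X$ count the sign vectors $s$ with $Y_s\in\mathcal K$.

Suppose $\rho=\langle s,s'\rangle/M$ satisfies $|\rho|\le1/2$. On $\mathcal K\times\mathcal K$, the joint density of $(Y_s,Y_{s'})$ divided by the product of its marginals is
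$$(1-\rho^2)^{-D/2}\exp\Big(\frac{2\rho\langle y,y'\rangle-\rho^2(\|y\|^2+\|y'\|^2)}{2(1-\rho^2)}\Big)\le e^{D\rho^2+6|\rho|}.$$
For all other pairs $s,s'$, we bound the joint probability by $\alpha$.

For uniformly random $s,s'$, the number $\rho$ is an average of $M$ independent signs. So
$$\Pr[|\rho|>1/2]\le2e^{-M/8},\qquad \mathbb E e^{2D\rho^2}\le(1-4D/M)^{-1/2},\qquad \mathbb E e^{12|\rho|}=1+O(M^{-1/2}).$$
By the Cauchy–Schwarz inequality,
$$\frac{\mathbb E[X^2]}{\mathbb E[X]^2}\le\mathbb E e^{D\rho^2+6|\rho|}+\frac{2e^{-M/8}}{\alpha}=1+O\big(\sqrt{D/M}\big).$$
Chebyshev's inequality gives $\Pr[X=0]=O(\sqrt{D/M})$. ∎

## References

[1] O. Angel, S. Bubeck, Y. Peres and F. Wei. Local max-cut in smoothed polynomial time. *STOC*, 2017.

[2] D. Arthur, B. Manthey and H. Röglin. Smoothed analysis of the k-means method. *J. ACM* 58(5), 2011.

[3] L. Becchetti et al. On the multidimensional random subset sum problem. arXiv, 2022.

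[4] A. Bibak, C. Carlson and K. Chandrasekaran. Improving the smoothed complexity of FLIP for max cut problems. *SODA*, 2019.

[5] X. Chen, C. Guo, E. V. Vlatakis-Gkaragkounis and M. Yannakakis. Smoothed complexity of SWAP in local graph partitioning. arXiv, May 2023.

[6] W. Dinkelbach. On nonlinear fractional programming. *Management Science* 13(7), 1967.

[7] M. Etscheid and H. Röglin. Smoothed analysis of the squared Euclidean maximum-cut problem. *ESA*, 2015.

[8] M. Etscheid and H. Röglin. Smoothed analysis of local search for the maximum-cut problem. *ACM Trans. Algorithms* 13(2), 2017.

[9] J. A. Hartigan and M. A. Wong. Algorithm AS 136: A k-means clustering algorithm. *Applied Statistics* 28(1), 1979.

[10] R. R. Lederman, D. Silva-Sánchez, Z. Chen, G. Mordant, A. Balanov and T. Bendory. The catastrophic failure of the k-means algorithm in high dimensions, and how Hartigan's algorithm avoids it. arXiv:2602.09936, 2026.

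[11] G. S. Lueker. Exponentially small bounds on the expected optimum of the partition and subset sum problems. *Random Structures & Algorithms* 12(1), 1998.

[12] B. Manthey, N. Morawietz, J. van Rhijn and F. Sommer. Complexity of local search for Euclidean clustering problems. arXiv:2312.14916.

[13] B. Manthey and J. van Rhijn. Worst-case and smoothed analysis of the Hartigan–Wong method for k-means clustering. *STACS*, 2024.

[14] L. Michel and A. Scott. Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut. arXiv:2310.19594.

[15] D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *J. ACM* 51(3), 2004.

[16] M. Telgarsky and A. Vattani. Hartigan's method: k-means clustering without Voronoi. *AISTATS*, 2010.

[17] A. Vattani. k-means requires exponentially many iterations even in the plane. *Discrete & Computational Geometry* 45, 2011.
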